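\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Jbr}[1]{\langle #1\rangle}

\begin{document}

\title[The generalized KdV type equation: a short proof]
{A short proof of local well-posedness for the generalized KdV type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Miyazaki and Ponce on the local well-posedness of
\[
\pa_t u+\pa_x^3u\pm|u|^{\alpha}\pa_xu=0,\quad x,t\in\R,\quad \alpha\in(0,1),
\]
for data bounded below by a multiple of $\Jbr{x}^{-m}$. The nonlinearity is written as a smooth function of $\Jbr{x}^mu$ times a term which is linear in $u$. All the nonlinear estimates then reduce to one composition estimate on intervals of unit length.
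\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the initial value problem (IVP)
\begin{equation}\label{GK}\tag{GK}
\begin{cases}
\pa_t u+\pa_x^3u\pm|u|^{\alpha}\pa_xu=0,\quad x,t\in\R,\quad \alpha\in(0,1),\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for a complex-valued function $u$. The function $z\mapsto|z|^\alpha$ is not Lipschitz at the origin, so the contraction argument of Kenig, Ponce and Vega \cite{KPV} for the Korteweg-de Vries (KdV) equation and its generalizations with integer powers does not apply.

Cazenave and Naumkin \cite{CaNa} overcame the same obstacle for the nonlinear Schr\"odinger equation. They worked with data such that $\Jbr{x}^m|u_0(x)|$ is bounded away from zero, where $\Jbr{x}=(1+x^2)^{1/2}$, and showed that this property persists for a short time. Linares, Miyazaki and Ponce \cite{LMP} combined this idea with the Kato smoothing effect \cite{Ka,KPV} to prove that \eqref{GK} is locally well-posed for such data, with $m=[1/\alpha]+1$. Miyazaki \cite{Mi} extended their result to equations of higher order. Friedman, Ria\~no, Roudenko, Son and Yang \cite{FRRSY} extended it to all $\alpha>0$ and all real $m>\max\{1/(2\alpha),1/2\}$.

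The proofs in \cite{LMP,Mi,FRRSY} share one scheme. For each component of the norm, the derivatives of $|u|^\alpha\pa_xu$ are expanded, and the resulting negative powers of $|u|$ are replaced by weights. These weights are then distributed among the remaining factors by interpolation; the count of exponents is written out in \cite[Section 3]{Mi}. The computation is repeated for the difference of two functions. Our aim is to prove the theorem without this computation.

Throughout, we fix $\alpha\in(0,1)$, a real number $m>1/(2\alpha)$ and an integer $s\ge 2m+4$, and we put $\om(x)=\Jbr{x}^m$. Let $X$ be the Banach space of complex-valued functions with finite norm
\[
\norm{f}_X=\norm{f}_{H^s}+\norm{\om f}_{\infty}+\sum_{j=1}^4\norm{\om\,\pa_x^jf}_{2}.
\]
Let $X_T$ be the Banach space of all $u\in C([0,T];X)$ with finite norm
\[
\norm{u}_{X_T}=\sup_{0\le t\le T}\norm{u(t)}_X+\norm{\pa_x^{s+1}u}_{L^\infty_xL^2_T}.
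\]

\begin{theorem}\label{thm:1}
Assume that $u_0\in X$ satisfies
\begin{equation}\label{data}
\norm{u_0}_X<\delta,\qquad \inf_{x\in\R}\Jbr{x}^m|u_0(x)|=:\lambda>0.
\end{equation}
Then there is $T=T(\alpha,m,s,\delta,\lambda)>0$ such that \eqref{GK} has a unique solution $u\in X_T$. This solution satisfies
\begin{equation}\label{close}
\sup_{0\le t\le T}\norm{\Jbr{x}^m(u(t)-u_0)}_\infty\le\frac{\lambda}{2}.
\end{equation}
Moreover, $u_0$ has a neighborhood $V$ in $X$ such that each $f\in V$ satisfies $\inf\Jbr{x}^m|f|>0$ and is the initial value of a unique solution $u^f\in X_T$. The map $f\mapsto u^f$ is Lipschitz from $V$ into $X_T$.
\end{theorem}

\begin{remark}
For $m=[1/\alpha]+1$ this is \cite[Theorem 1.1]{LMP}, with the same classes of data and solutions. The proof does not use that $m$ is an integer, so we have stated the result for the range of $m$ found in \cite{FRRSY}. The second theorem of \cite{LMP}, on propagation of regularity, is not considered here.
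\end{remark}

\begin{remark}\label{rem:uniq}
We shall prove uniqueness among all solutions $w\in C([0,T];H^3)$ such that $\om\,\pa_xw$ is bounded on $\R\times[0,T]$. This class contains $X_T$, and also the uniqueness class of \cite[Remark 1.2]{LMP}.
\end{remark}

The proof rests on the factorization
\begin{equation}\label{factor}
|u|^\alpha\pa_xu=|\om u|^\alpha\cdot\om^{-\alpha}\pa_xu .
\end{equation}
The second factor carries the loss of a derivative. It is linear in $u$, and it belongs to $L^2([0,T];X)$ when $u\in X_T$. The first factor is a smooth function of $\om u$ as long as $\om u$ stays away from zero. We show that any smooth function of $\om u$ is a multiplier of $X$ which depends on $u$ in a locally Lipschitz way. For this it suffices to work on unit intervals, where the weight is comparable to a constant. We can then cut off $|z|^\alpha$ near the origin, find a fixed point in a ball of $X_T$, and read the lower bound off the equation.

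The individual tools are not new. The spaces $X$ and $X_T$, the pairing of the smoothing effect with a square integrable weight, and the time integration which controls $\norm{\om u}_\infty$ come from \cite{LMP}, following \cite{CaNa}. The weighted energy identity is Kato's \cite{Ka}. Lemma \ref{lem:int} and the weighted bound in Lemma \ref{lem:lin} are known in more general forms \cite{NP,LMP,FRRSY}. Lemma \ref{lem:comp} is Moser's composition argument \cite{Mo}, carried out in a weighted variant of a Zhidkov space \cite{Zh}. The simplification comes from applying that argument to $\om u$ by way of \eqref{factor}. Apart from standard facts of real and functional analysis, the only result we quote is the Gagliardo--Nirenberg inequality on an interval.

We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$, and
\[
\norm{F}_{L^\infty_xL^2_T}=\operatorname*{ess\,sup}_{x\in\R}\norm{F(x,\cdot)}_{L^2([0,T])},\qquad
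\norm{F}_{L^2_TX}=\norm{F}_{L^2([0,T];X)}.
\]
The linear group is $U(t)=e^{-t\pa_x^3}$. Unless we say otherwise, constants depend only on $\alpha$, $m$ and $s$.

Section 2 contains the linear estimates and the composition estimate. Theorem \ref{thm:1} is proved in Section 3.

\section{Preliminaries}

We first record some properties of the weight. Since $m>m\alpha>1/2$, the functions $\om^{-1}$ and $\om^{-\alpha}$ belong to $L^2(\R)$. For $r\in\R$ and $j\ge0$ one has $|\pa_x^j\Jbr{x}^r|\le C_{r,j}\Jbr{x}^{r-j}$. In particular, the embedding $H^1\subset L^\infty$ gives
\begin{equation}\label{sob}
\norm{\om g}_\infty\le C\big(\norm{\om g}_2+\norm{\om\,\pa_xg}_2\big).
\end{equation}
On $I_n=[n,n+1]$, $n\in\Z$, the function $\Jbr{x}$ is comparable to $\Jbr{n}$, uniformly in $n$.

We shall use the Gagliardo--Nirenberg inequality \cite[Lecture II]{Ni} in the following form. If $1\le j\le k$ are integers and $q\in\{2,\infty\}$, then for all $g\in H^k(I_n)$
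\begin{equation}\label{GN}
\norm{\pa_x^jg}_{L^p(I_n)}\le C_k\norm{g}_{L^q(I_n)}^{1-j/k}\norm{g}_{H^k(I_n)}^{j/k},
\qquad \frac1p=\frac{j}{2k}+\frac{1-j/k}{q}.
\end{equation}

Let $Z$ be the space with norm $\norm{g}_Z=\norm{g}_{H^{s-4}}+\norm{\om g}_2$. Note that
\begin{equation}\label{XZ}
\norm{\pa_x^jf}_Z\le C\norm{f}_X,\qquad j=1,2,3,4.
\end{equation}

\begin{lemma}\label{lem:int}
For all $g\in Z$ one has $\norm{\Jbr{x}^{m-1/2}\pa_xg}_2\le C\norm{g}_Z$.
\end{lemma}

\begin{proof}
Let $k=s-4$. Since $k\ge2m$, we have $m-1/2\le m(1-1/k)$. Hence \eqref{GN}, with $j=1$ and $p=q=2$, gives
\begin{align*}
\Jbr{n}^{m-1/2}\norm{\pa_xg}_{L^2(I_n)}
&\le C\big(\Jbr{n}^m\norm{g}_{L^2(I_n)}\big)^{1-1/k}\norm{g}_{H^k(I_n)}^{1/k}\\
&\le C\big(\norm{\om g}_{L^2(I_n)}+\norm{g}_{H^k(I_n)}\big).
\end{align*}
Now square and sum over $n$.
\end{proof}

The next two lemmas are the linear part of the argument.

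\begin{lemma}\label{lem:lin}
There is a constant $C_0$ such that, for $0<T\le1$, $f\in X$ and $F\in L^2([0,T];X)$, the function
\[
u(t)=U(t)f+\int_0^tU(t-\tau)F(\tau)\,d\tau
\]
belongs to $X_T$, and $\norm{u}_{X_T}\le C_0\big(\norm{f}_X+T^{1/2}\norm{F}_{L^2_TX}\big)$.
\end{lemma}

\begin{proof}
Let $g$ be a Schwartz function and $h=U(t)g$. Integration by parts and Lemma \ref{lem:int} give
\[
\frac{d}{dt}\int\om^2|h|^2dx=-3\int(\om^2)'|\pa_xh|^2dx+\int(\om^2)'''|h|^2dx\le C\norm{h}_Z^2 .
\]
Since $U(t)$ preserves the $H^{s-4}$ norm, Gronwall's inequality yields $\norm{U(t)g}_Z\le C\norm{g}_Z$ for $0\le t\le1$. By density, this bound holds for every $g\in Z$, and $U(\cdot)g\in C([0,1];Z)$.

Let $f\in X$. By \eqref{XZ}, the functions $\om\,\pa_x^jU(t)f$, $1\le j\le4$, are continuous in $t\in[0,1]$ with values in $L^2$, with norms at most $C\norm{f}_X$. By \eqref{sob}, the same is true of $\om\,\pa_x^3U(t)f$ with values in $L^\infty$. It is therefore also true, with values in $L^\infty$, of
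\[
\om\,U(t)f=\om f-\int_0^t\om\,\pa_x^3U(\tau)f\,d\tau .
\]
As $U(t)$ is a strongly continuous unitary group on $H^s$, we conclude that $U(\cdot)f\in C([0,1];X)$ and $\norm{U(t)f}_X\le C\norm{f}_X$.

Next we recall the smoothing identity of \cite{KPV}. Write
\[
\pa_xU(t)g(x)=(2\pi)^{-1/2}\int i\xi\,e^{ix\xi+it\xi^3}\,\widehat g(\xi)\,d\xi .
\]
The substitution $\eta=\xi^3$ and Plancherel's theorem in $t$ give
\[
\int_\R|\pa_xU(t)g(x)|^2dt=\tfrac13\norm{g}_2^2
\]
for every $x$. Taking $g=\pa_x^sf$ completes the proof when $F=0$.

The integral term is in $C([0,T];X)$ by dominated convergence. By Minkowski's inequality and the case $F=0$, its $X_T$ norm is at most $C\int_0^T\norm{F(\tau)}_Xd\tau\le CT^{1/2}\norm{F}_{L^2_TX}$.
\end{proof}

\begin{lemma}\label{lem:der}
There is a constant $C_1$ such that, for $0<T\le1$ and $u\in X_T$,
\[
\norm{\om^{-\alpha}\pa_xu}_{L^2_TX}\le C_1\norm{u}_{X_T}.
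\]
\end{lemma}

\begin{proof}
Let $g=\om^{-\alpha}\pa_xu$. By the Leibniz rule,
\[
|\pa_x^jg|\le C\om^{-\alpha}\sum_{i=1}^{j+1}|\pa_x^iu|,\qquad 0\le j\le s.
\]
Since $\om^{1-\alpha}\le\Jbr{x}^{m-1/2}$, Lemma \ref{lem:int} and \eqref{XZ} give $\norm{\om^{1-\alpha}\pa_x^5u(t)}_2\le C\norm{u(t)}_X$. Hence, for almost every $t$,
\[
\norm{g(t)}_{H^s}+\sum_{j=0}^4\norm{\om\,\pa_x^jg(t)}_2\le C\big(\norm{u(t)}_X+\norm{\om^{-\alpha}\pa_x^{s+1}u(t)}_2\big).
\]
By Fubini's theorem,
\[
\int_0^T\norm{\om^{-\alpha}\pa_x^{s+1}u(t)}_2^2\,dt\le\norm{\om^{-\alpha}}_2^2\,\norm{\pa_x^{s+1}u}_{L^\infty_xL^2_T}^2 .
\]
Thus $g\in L^2([0,T];Y)$, with norm at most $C\norm{u}_{X_T}$, where $Y$ is the separable Hilbert space $\{f\in H^s:\om\,\pa_x^jf\in L^2,\ 0\le j\le4\}$. By \eqref{sob}, $Y$ is continuously embedded in $X$.
\end{proof}

We come to the only nonlinear estimate. Smoothness on $\C^d$ is understood in the real sense, that is, on $\R^{2d}$.

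\begin{lemma}\label{lem:comp}
Let $G:\C\to\C$ be smooth and let $R>0$. There is a constant $K=K(G,R,m,s)$ such that, for all $f,g,h\in X$ with $\norm{f}_X,\norm{g}_X\le R$,
\[
\norm{(G(\om f)-G(\om g))\,h}_X\le K\norm{f-g}_X\norm{h}_X .
\]
\end{lemma}

\begin{proof}
Let $A$ be the space of functions $v\in H^s_{\rm loc}(\R)$ with finite norm
\[
\norm{v}_A=\norm{v}_\infty+\sum_{k=1}^4\norm{\pa_x^kv}_2+\sum_{k=1}^s\norm{\om^{-1}\pa_x^kv}_2 .
\]
If $v=\om f$ and $1\le k\le s$, the Leibniz rule gives
\[
|\pa_x^kv|\le C\Big(\frac{|v|}{\Jbr{x}}+\sum_{j=1}^k\om|\pa_x^jf|\Big),\qquad
\om|\pa_x^kf|\le C\Big(\frac{|v|}{\Jbr{x}}+\sum_{j=1}^k|\pa_x^jv|\Big).
\]
Take $L^2$ norms, directly for $k\le4$, and after division by $\om$ for $k\le s$. Since $\Jbr{x}^{-1}\in L^2$ and $\norm{f}_2\le\norm{\om^{-1}}_2\norm{v}_\infty$, we find that the norms $\norm{f}_X$ and $\norm{\om f}_A$ are equivalent.

We claim that for every smooth $H:\C^d\to\C$, the map $v\mapsto H(v)$ sends bounded subsets of $A^d$ to bounded subsets of $A$. Let $v$ range over such a subset; in this paragraph $C$ may depend on the subset and on $H$. Then $H(v)$ is bounded in $L^\infty$. For $1\le k\le s$, the chain rule expresses $\pa_x^kH(v)$ as a finite sum of terms
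\[
D^lH(v)(\pa_x^{j_1}v,\dots,\pa_x^{j_l}v),\qquad j_i\ge1,\quad j_1+\dots+j_l=k .
\]
As $v$ is bounded, Young's inequality with exponents $k/j_i$ gives
\[
|\pa_x^kH(v)|^2\le C\sum_{j=1}^k|\pa_x^jv|^{2k/j}.
\]
Apply \eqref{GN}, with $q=\infty$ and $p=2k/j$, to the components of $v-v(n)$. Since $\norm{v-v(n)}_{L^2(I_n)}\le\norm{\pa_xv}_{L^2(I_n)}$, we obtain
\begin{equation}\label{local}
\int_{I_n}|\pa_x^kH(v)|^2dx\le C\norm{v-v(n)}_{H^k(I_n)}^2\le C\sum_{j=1}^k\int_{I_n}|\pa_x^jv|^2dx,
\end{equation}
with $C$ independent of $n$. Sum \eqref{local} over $n$, directly for $k\le4$, and after division by $\om(n)^2$ for $k\le s$. This bounds $\norm{H(v)}_A$ and proves the claim.

We apply the claim to the smooth function
\[
H(z_1,z_2,z_3,z_4)=z_4\int_0^1DG\big(z_2+\theta(z_1-z_2)\big)z_3\,d\theta,
\]
where $DG$ is the real differential of $G$. This function is real-linear in $z_3$ and in $z_4$. So, if $f\ne g$ and $h\neq0$,
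\[
\frac{\om\,(G(\om f)-G(\om g))\,h}{\norm{f-g}_X\norm{h}_X}
=H\Big(\om f,\ \om g,\ \frac{\om(f-g)}{\norm{f-g}_X},\ \frac{\om h}{\norm{h}_X}\Big).
\]
The four arguments are bounded in $A$ in terms of $R$. Hence the left side is bounded in $A$, and the lemma follows from the equivalence of norms.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix a smooth function $\chi:\C\to[0,1]$ which vanishes near $0$ and equals $1$ for $|z|\ge\lambda/4$. Put
\[
G(z)=\chi(z)|z|^\alpha,\qquad N(u)=G(\om u)\,\om^{-\alpha}\pa_xu .
\]
Then $G$ is smooth, $G(0)=0$, and $N(u)=\chi(\om u)|u|^\alpha\pa_xu$. We first solve the equation with $N(u)$ in place of $|u|^\alpha\pa_xu$.

\smallskip
\noindent\emph{The fixed point.}
Let $0<T\le1$ and $R=2C_0\delta$, and let $B$ be the closed ball of radius $R$ centered at $0$ in $X_T$. Let $K$ be given by Lemma \ref{lem:comp}. For $u\in B$, that lemma shows that multiplication by $G(\om u(t))$ is a bounded operator on $X$, continuous in $t$. Thus $N(u)\in L^2([0,T];X)$ by Lemma \ref{lem:der}. For $u,w\in B$ we have
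\begin{align*}
N(u)-N(w)={}&\big(G(\om u)-G(\om w)\big)\,\om^{-\alpha}\pa_xu\\
&+\big(G(\om w)-G(0)\big)\,\om^{-\alpha}\pa_x(u-w),
\end{align*}
so the same two lemmas give
\begin{equation}\label{lip}
\norm{N(u)-N(w)}_{L^2_TX}\le 2C_1KR\,\norm{u-w}_{X_T}.
\end{equation}
For $\norm{f}_X<\delta$ define
\[
\Phi_f(u)(t)=U(t)f\mp\int_0^tU(t-\tau)N(u)(\tau)\,d\tau,
\]
and choose $T$ so that $4C_0C_1KR\,T^{1/2}\le1$. By Lemma \ref{lem:lin} and \eqref{lip},
\begin{equation}\label{contr}
\norm{\Phi_f(u)-\Phi_g(w)}_{X_T}\le C_0\norm{f-g}_X+\tfrac12\norm{u-w}_{X_T}
\end{equation}
whenever $u,w\in B$ and $\norm{f}_X,\norm{g}_X<\delta$. The case $g=0$, $w=0$ shows that $\Phi_f$ maps $B$ into $B$, and the case $g=f$ shows that it is a contraction. Let $u^f\in B$ be its fixed point. Using \eqref{contr} once more,
\begin{equation}\label{dep}
\norm{u^f-u^g}_{X_T}\le2C_0\norm{f-g}_X .
\end{equation}

\smallskip
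\noindent\emph{The lower bound.}
The function $u=u^f$ belongs to $C^1([0,T];L^2)$ and solves $\pa_tu=-\pa_x^3u\mp N(u)$. By \eqref{sob},
\[
\norm{\om\,\pa_tu}_\infty\le\norm{\om\,\pa_x^3u}_\infty+\norm{u}_\infty^\alpha\norm{\om\,\pa_xu}_\infty\le C(R+R^{1+\alpha}).
\]
We require in addition that $C(R+R^{1+\alpha})T\le\lambda/2$; then $T$ still depends only on $\alpha,m,s,\delta,\lambda$. Integrating in time,
\begin{equation}\label{move}
\sup_{0\le t\le T}\norm{\om(u^f(t)-f)}_\infty\le\frac\lambda2 .
\end{equation}
Set
\[
V=\{f\in X:\ \norm{f}_X<\delta,\ \norm{f-u_0}_X<\lambda/4\}.
\]
If $f\in V$, then $\om|f|\ge3\lambda/4$ by \eqref{data}, so $\om|u^f|\ge\lambda/4$ on $\R\times[0,T]$ by \eqref{move}. Hence $\chi(\om u^f)=1$, and $u^f$ solves \eqref{GK} with initial value $f$. Inequality \eqref{move} with $f=u_0$ is \eqref{close}, and \eqref{dep} is the Lipschitz dependence.

\smallskip
\noindent\emph{Uniqueness.}
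Let $f\in V$ and $u=u^f$. Let $w$ be a solution with initial value $f$ in the class of Remark \ref{rem:uniq}. The difference $y=u-w$ belongs to $C([0,T];H^3)\cap C^1([0,T];L^2)$, vanishes at $t=0$, and satisfies
\[
\pa_ty+\pa_x^3y\pm|u|^\alpha\pa_xy\pm(|u|^\alpha-|w|^\alpha)\pa_xw=0 .
\]
The lower bound for $u$ gives $|u|^{\alpha-1}\le C_\lambda\om$. Since $|r^\alpha-1|\le|r-1|$ for $r\ge0$, taking $r=|w|/|u|$ we get
\[
\big||u|^\alpha-|w|^\alpha\big|\le C_\lambda\om|y|,\qquad\text{and also}\qquad \big|\pa_x(|u|^\alpha)\big|\le C_\lambda\om|\pa_xu| .
\]
Multiply the equation by $\overline y$, take the real part and integrate by parts. The result is
\[
\frac{d}{dt}\norm{y}_2^2\le C_\lambda\big(\norm{\om\,\pa_xu}_\infty+2\norm{\om\,\pa_xw}_\infty\big)\norm{y}_2^2 .
\]
The coefficient is bounded on $[0,T]$, so $y=0$ by Gronwall's inequality.
\end{proof}

\end{document}
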